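\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Large Deviations for Three-Dimensional\\ Navier--Stokes Equations of Jump Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
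\begin{document}
\maketitle

\begin{abstract}
We prove a full large deviation principle for the three-dimensional Navier--Stokes equations driven by a small L\'evy noise of fixed shape. The noise has a non-degenerate additive part and an energy-conserving jump part, of arbitrarily small intensity, which rotates pairs of Stokes modes. The principle holds for every family of Leray martingale solutions. The two bounds match on all Leray--Hopf paths, with no assumption of regularity, uniqueness or energy equality. In the unforced case we also obtain the principle for stationary distributions. The lower bound rests on a feedback control that stores the energy of all small scales in a single mode.
\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour as $\eps\to0$ of the equation
\begin{equation}\label{spde}
dX^\eps+\big(AX^\eps+B(X^\eps)\big)dt=f\,dt+\sqrt\eps\,\sigma\,dW+\int_{\X}\Gamma^\eps(X^\eps(t-),z)\,N^{\eps^{-1}}(dt,dz)
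\end{equation}
on a Hilbert space $H$. In the main example $A$ is the Stokes operator and $B$ is the convection term of an incompressible fluid in a three-dimensional domain. The process $W$ is a cylindrical Brownian motion, and $N^{\eps^{-1}}$ is a Poisson random measure with intensity $\eps^{-1}dt\,\nu(dz)$. A jump is either an additive kick $\eps z$, or a rotation of two Stokes coordinates $(X_j,X_k)$, $j<k$, through the angle $\pm\eps\theta_j$. None of $\sigma$, $\nu$, $\theta_j$ depends on $\eps$.

\medskip
Large deviations for evolution equations with jumps go back to \cite{RZ}. The variational method of \cite{BDM} was applied to such equations in \cite{BCD}. Yang, Zhai and Zhang \cite{YZZ} used it to obtain a large deviation principle (LDP) on the state space itself, for a linear drift and Lipschitz noise coefficients. The theory now covers the two-dimensional Navier--Stokes equations \cite{BPZ}, locally monotone fluid models \cite{GS}, and the tamed and primitive equations in three dimensions \cite{DZ,SLS}. In all these works the controlled deterministic equation, or skeleton equation, has a unique solution. This is what gives the lower bound: after a change of measure the process has only one path to follow.

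For the three-dimensional Navier--Stokes equations, Leray--Hopf solutions are not unique; see \cite{ABC} for the forced problem and \cite{HWY,HQSZ} for the unforced one. The known lower bounds are accordingly restricted. After the work of Quastel and Yau \cite{QY} on lattice gases, Gess, Heydecker and Wu \cite{GHW} treated a Gaussian noise with vanishing correlation length. Their bounds match on closures of weak--strong uniqueness classes, such as $L^4_{t,x}$, and they relate this restriction to the energy equality. For a two-phase fluid, Chen and Du \cite{CD} prove an upper bound for arbitrary martingale solutions. Their lower bound uses only controls all of whose solutions lie in the given open set, and it matches the upper bound in two dimensions. Large deviations of stationary distributions are known in two dimensions \cite{BC,Mar} and with hyperdissipation \cite{QLS}.

\medskip
Our purpose is to remove these restrictions for equation \eqref{spde}. Suppose that the angles $\theta_j$ grow like a sufficiently large power of $j$. We prove that \emph{every} family of Leray martingale solutions satisfies the full LDP, and that the rate function is the usual action, minimized over the controls for which the path is a Leray--Hopf solution (Theorem \ref{main}). In particular every deterministic Leray--Hopf solution, however singular, is followed with a probability that is not exponentially small. We also prove the LDP for the stationary distributions of the unforced equation (Theorem \ref{stat}). We know of no earlier full LDP of either kind for the three-dimensional equations.

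The proof exploits a feature of jump noise. The cost of using a Brownian direction is inversely proportional to its variance, but the cost of using a rare jump is only logarithmic in its rate. Rotations that are negligible in mean square can therefore rearrange the high modes almost for free. They cannot create energy, so the difficulty is to keep enough of it. Given a Leray--Hopf path $u$, we make the first $n$ modes follow $u$ exactly, and let mode $n+1$ stand in for all the remaining modes of $u$. The forces needed for this are exerted by rotations against mode $n+1$, and a band of modes above it is damped to prevent leakage. The strong energy inequality for $u$ is exactly what keeps this reservoir from running empty.

The rotations are an essential hypothesis, and the case of purely additive noise is not settled here. We show that they cannot be dropped from an argument that uses only the energy structure: within our class of equations, bounded angles allow families of solutions that satisfy no LDP at all (Proposition \ref{counter}).

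\medskip
Random rotations of pairs of coordinates are due to Kac \cite{Kac}. Energy-conserving noises for fluid models appear, for other purposes, in \cite{BFM,AMM}, and a regularizing effect of high-mode noise in \cite{FL}. The entropy argument that reduces the LDP to a control problem is standard; our version is close to those of \cite{BDM,CD}. The reservoir construction of Proposition \ref{feedback} is the new step.

\medskip
Section 2 describes the noise and the equations. Section 3 proves the LDP for paths, Section 4 treats stationary distributions, and Section 5 gives the counterexample.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $H$. Given an orthonormal basis $(e_k)$, we put $u_k=\la u,e_k\ra$, let $P_n$ be the projection onto the first $n$ modes, and put $Q_n=\mathrm{Id}-P_n$. Relative entropy is denoted by $\Ent(\QQ|\PP)$. A function $E$ on $[0,T]$ is \emph{essentially decreasing} if, for $s=0$ and for almost every $s>0$, we have $E(t)\le E(s)$ for all $t\in[s,T]$. The constant $C$ may change from line to line.

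\section{Preliminaries}

\subsection{Large Deviation Principle}

A \emph{rate function} on a Polish space is a map $I$ into $[0,\infty]$ with compact sublevel sets. Random variables $Z^\eps$, possibly defined on different probability spaces, satisfy the LDP with rate function $I$ if
\[
\limsup_{\eps\to0}\eps\log\PP(Z^\eps\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_{\eps\to0}\eps\log\PP(Z^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I
\]
for all closed sets $\mathcal C$ and all open sets $\mathcal O$.

\subsection{Poisson Random Measure and Brownian Motion}

Let $\nu$ be a finite measure on a standard Borel space $\X$, and put $\nu_T=dt\otimes\nu$ on $[0,T]\times\X$. A \emph{control} is a pair $(h,g)$, with $h\in L^2([0,T],H)$ and $g\ge0$ measurable on $[0,T]\times\X$, whose cost
\[
\cL(h,g)=\frac12\int_0^T\|h\|^2dt+\int\ell(g)\,d\nu_T,\qquad \ell(y)=y\log y-y+1,
\]
is finite. We shall often use Young's inequality
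\begin{equation}\label{young}
xy\le\ell(y)+e^x-1,\qquad x\in\mathbb R,\ y\ge0 .
\end{equation}
It shows that controls of bounded cost have uniformly integrable $g$.

Consider a filtered probability space satisfying the usual conditions. Suppose that it carries a cylindrical Brownian motion $W=\sum_kW_ke_k$ and a Poisson random measure $N=N^{\eps^{-1}}$ of intensity $\eps^{-1}\nu_T$, independent and both relative to the filtration. We say that $\QQ\ll\PP$ \emph{has the predictable control} $(h,g)$ if, under $\QQ$, the process $\widetilde W=W-\eps^{-1/2}\int_0^\cdot h\,dt$ is a cylindrical Brownian motion and $N$ has compensator $\eps^{-1}g\,\nu_T$.

\begin{lem}\label{girsanov}
(a) Every $\QQ\ll\PP$ of finite entropy has a predictable control, and $\E_\QQ\cL(h,g)\le\eps\Ent(\QQ|\PP)$.

(b) If $(h,g)$ is predictable and $\cL(h,g)$ is bounded by a constant, then it is the control of some $\QQ\ll\PP$ that agrees with $\PP$ on $\mathcal F_0$, and $\E_\QQ\cL(h,g)=\eps\Ent(\QQ|\PP)$.
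\end{lem}

\begin{proof}
(a) Girsanov's theorem \cite[III.3.24]{JS} provides $g$ and the coordinates $h_k$. Put $\phi_k=h_k1_{\{k\le l,\,|h_k|\le l\}}$ and $\psi=(\log g\vee-l)\wedge l$, and let
\[
Z=\frac1{\sqrt\eps}\int\la\phi,dW\ra-\frac1{2\eps}\int\|\phi\|^2dt+\int\psi\,dN-\frac1\eps\int(e^\psi-1)\,d\nu_T .
\]
Since $\E_\PP e^Z=1$, we have $\E_\QQ Z\le\Ent(\QQ|\PP)$. By monotone convergence, $\eps\E_\QQ Z\to\E_\QQ\cL(h,g)$ as $l\to\infty$.

(b) The stochastic exponential associated with $(h,g)$ is a uniformly integrable martingale by \cite{LM}, since the compensator in that criterion is $\eps^{-1}\cL(h,g)$. It defines $\QQ$. Under $\QQ$ its logarithm is $\eps^{-1}\cL(h,g)$ plus the terminal value of a centred martingale.
\end{proof}

\subsection{SPDEs}

Let $Ae_k=\lambda_ke_k$ with $0<\lambda_1\le\lambda_2\le\cdots$. Put $V=D(A^{1/2})$ and $\|u\|_V=\|A^{1/2}u\|$, and let $V'$ be the dual of $V$. The nonlinearity is specified by its coordinates $B_k:H\to\mathbb R$.

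\begin{con}\label{drift}
There are $\beta\ge\gamma>0$ and $\delta>0$ such that $C^{-1}k^\gamma\le\lambda_k\le Ck^\gamma$, $B_k(0)=0$, and
\begin{align}
|B_k(u)-B_k(v)|&\le Ck^\beta(1+\|u\|+\|v\|)\,\|u-v\|,&&u,v\in H,\label{B1}\\
|B_k(u)-B_k(v)|&\le Ck^\beta(1+\|u\|_V+\|v\|_V)\,\|A^{-\delta}(u-v)\|,&&u,v\in V,\label{B2}\\
\textstyle\sum_{k\le n}B_k(u)u_k&=0,&&u\in P_nH,\ n\ge1.\label{B3}
\end{align}
\end{con}

\begin{exmp}[Navier--Stokes equations]\label{nse}
Let $D$ be a smooth bounded domain in $\mathbb R^3$ with the no-slip condition, or the torus $\mathbb T^3$ with zero mean. Let $H$ be the usual space of square integrable solenoidal fields, $A$ the Stokes operator with any positive viscosity, and
\[
B_k(u)=-\int_D\big((u\cdot\nabla)e_k\big)\cdot u\,dx .
\]
Then \eqref{B3} holds, and $\gamma=2/3$ by the Weyl law \cite{Met}. Elliptic regularity gives $\|e_k\|_{W^{2,\infty}}\le C\lambda_k^2\le Ck^{4/3}$. We have $B_k(u)-B_k(v)=-\int\varphi\cdot(u-v)$ with $\varphi_i=u\cdot\nabla(e_k)_i+v\cdot\partial_ie_k$, and
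\[
\|\varphi\|_{L^2}\le Ck^{4/3}(\|u\|+\|v\|),\qquad\|\varphi\|_{H^1}\le Ck^{4/3}(\|u\|_V+\|v\|_V).
\]
The Leray projection maps $H^1$ boundedly into $H^1\cap H$, which embeds in $D(A^{1/8})$ by \cite{FM}. So Condition \ref{drift} holds with $\beta=4/3$ and $\delta=1/8$. With other exponents, the same argument works in every dimension $d\ge2$.
\end{exmp}

The mark space is the disjoint union $\X=\X_0\cup\K$, where $\X_0\subset H$ may be empty and $\K=\{(j,k,\pm):1\le j<k\}$. The two marks $(j,k,\pm)$ have the same mass $\nu_{jk}$. Put $J_{jk}u=u_je_k-u_ke_j$ and
\[
\begin{array}{lll}
G(u,z)=z,&\Gamma^\eps(u,z)=\eps z,&z\in\X_0,\\[2pt]
G(u,z)=\pm\theta_jJ_{jk}u,\quad&\Gamma^\eps(u,z)=e^{\pm\eps\theta_jJ_{jk}}u-u,\quad&z=(j,k,\pm).
\end{array}
\]
Thus a jump follows the vector field $G(\cdot,z)$ for time $\eps$, as in a Marcus equation. Jumps with marks in $\K$ preserve $\|u\|$.

\begin{con}\label{noise}
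(1) $\sigma e_k=\sigma_ke_k$, with $C^{-1}k^{-\alpha}\le\sigma_k\le Ck^{-\alpha}$ for some $\alpha>1/2$. Put
\[
a=2\alpha+\beta+2,\qquad b=2(2a+\beta+2)/\gamma .
\]

(2) For $m=(2a+1)/\gamma$, we have $f\in D(A^m)$, the set $\X_0$ is a bounded Borel subset of $D(A^m)$, and $\nu(\X_0)<\infty$.

(3) $\sum_{j<k}k\,\nu_{jk}<\infty$, and $\nu_{jk}\ge\kappa k^{-q}$ for some $\kappa,q>0$.

(4) $\theta_j\ge C^{-1}j^p$ for some $p>a+(\beta+1)b$.
\end{con}

\begin{remark}
The threshold for $p$ is large, namely $30\alpha+220/3$ in Example \ref{nse}, and we have not tried to lower it. It does not depend on $\kappa$ or $q$. If $\theta_j=j^p$ and $\nu_{jk}=\kappa k^{-q}$ with $q>2p+2$, then
\[
\nu(\K)\le C\kappa,\qquad\int_\K\|G(u,z)\|^2\nu(dz)\le C\kappa\|u\|^2 .
\]
So $G$ satisfies the standard growth and Lipschitz conditions \cite[Condition 2.2]{YZZ}, and the rotations can be made an arbitrarily small perturbation of the additive noise. They violate the exponential integrability assumption \cite[Condition 3.1]{YZZ}.
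\end{remark}

Our path space is the Polish space $\cE=D([0,T],V')\cap L^2([0,T],H)$, with the Skorokhod topology on the first space and the norm topology on the second.

\begin{dfn}\label{sol}
A \emph{Leray martingale solution} of \eqref{spde} consists of a filtered space carrying $(W,N)$ as above and an adapted process $X$ with paths in $\cE\cap L^\infty([0,T],H)\cap L^2([0,T],V)$. Almost surely, every coordinate of \eqref{spde} must hold in integrated form, and
\begin{align*}
E^\eps(t)={}&\|X(t)\|^2+2\int_0^t\big(\|X\|_V^2-\la f,X\ra\big)ds-2\sqrt\eps\int_0^t\la X,\sigma\,dW\ra-\eps t\sum_k\sigma_k^2\\
&-\int_0^t\!\!\int_{\X_0}\big(2\eps\la X(s-),z\ra+\eps^2\|z\|^2\big)N(ds,dz)
\end{align*}
must be essentially decreasing. A law $\pi^\eps$ on $H$ is a \emph{stationary distribution} if there is such a solution on $[0,\infty)$ for which $X(t)$ has law $\pi^\eps$ for all $t$.
\end{dfn}

The requirement on $E^\eps$ is the pathwise form of Leray's strong energy inequality. Solutions exist by Proposition \ref{exist} below.

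\section{Large Deviation Principle}

The skeleton equation of a control $(h,g)$ is
\[
u'+Au+B(u)=f+\sigma h+\int_\X G(u,z)g(t,z)\nu(dz).
\]
Define the force and the angular speeds
\[
F^g(t)=f+\int_{\X_0}z\,g(t,z)\nu(dz),\qquad\omega_{jk}(t)=\theta_j\nu_{jk}\big(g(t,j,k,+)-g(t,j,k,-)\big).
\]
In coordinates the equation reads
\begin{equation}\label{skel}
u_k'=-\lambda_ku_k-B_k(u)+F^g_k+\sigma_kh_k+\sum_{j<k}\omega_{jk}u_j-\sum_{l>k}\omega_{kl}u_l .
\end{equation}
A \emph{Leray--Hopf path} for $(h,g)$ is a function $u\in C([0,T],V')\cap L^\infty([0,T],H)\cap L^2([0,T],V)$ that satisfies \eqref{skel} for every $k$, and for which
\begin{equation}\label{energy}
E(t)=\|u(t)\|^2+2\int_0^t\|u\|_V^2\,ds-2\int_0^t\la\sigma h+F^g,u\ra\,ds
\end{equation}
is essentially decreasing. Such a path obeys
\begin{equation}\label{apriori}
\sup_t\|u(t)\|\le\|u(0)\|+2\int_0^T\|\sigma h+F^g\|\,dt ,
\end{equation}
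and \eqref{energy} then bounds $\int_0^T\|u\|_V^2dt$. For $x\in H$ and $u\in\cE$, define
\[
I_x(u)=\inf\{\cL(h,g):u\text{ is a Leray--Hopf path for }(h,g)\text{ and }u(0)=x\},
\]
with $\inf\emptyset=\infty$.

\begin{thm}\label{main}
Assume Conditions \ref{drift} and \ref{noise}, and let $T>0$ and $x\in H$. For each $\eps\in(0,1]$, let $X^\eps$ be any Leray martingale solution of \eqref{spde} with $X^\eps(0)=x$. Then $I_x$ is a rate function on $\cE$, and $\{X^\eps\}$ satisfies the LDP on $\cE$ with rate function $I_x$.
\end{thm}

The upper bound will follow from Lemmas \ref{compact} and \ref{errors}, which do not use Condition \ref{noise}(4). The lower bound will follow from Proposition \ref{feedback}.

\begin{lem}\label{compact}
Let $(h^i,g^i)$ be controls of bounded cost. Let $u^i\in\cE\cap L^\infty([0,T],H)\cap L^2([0,T],V)$, with $u^i(0)$ bounded in $H$. Suppose that the integrated form of \eqref{skel} holds for $u^i$ up to an additive error $\xi^i_k(t)$. Suppose also that the function \eqref{energy} of $u^i$ becomes essentially decreasing after adding an error $\xi^i_0(t)$. Finally, suppose that $\sup_t|\xi^i_k(t)|\to0$ for each $k\ge0$. Then, along a subsequence:
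\begin{itemize}
\item[(i)] $h^i\to h$ weakly in $L^2$ and $g^i\to g$ weakly in $L^1(\nu_T)$, with $\cL(h,g)\le\liminf\cL(h^i,g^i)$;
\item[(ii)] $u^i\to u$ uniformly in $V'$ and in $L^2([0,T],H)$, and $u$ solves \eqref{skel};
\item[(iii)] $E(t)\le\limsup\|u^i(0)\|^2$ for all $t$, and $E(t)\le E(s)$ for almost every $s$ and all $t\ge s$.
\end{itemize}
In particular, if $u^i(0)\to x$ in $H$, then $u$ is a Leray--Hopf path starting at $x$.
\end{lem}

\begin{proof}
Part (i) follows from the Dunford--Pettis theorem and the convexity of $\cL$.

As in \eqref{apriori}, $u^i$ is bounded in $L^\infty H\cap L^2V$. A mark that affects coordinate $k$ involves only some $\theta_j$ with $j\le k$. Hence
\begin{equation}\label{Gk}
|\la G(u,z),e_k\ra|\le C_k(1+\|u\|),\qquad z\in\X .
\end{equation}
The derivative of $u_k^i-\xi_k^i$ is therefore bounded by $C_k(1+\|h^i\|+\int g^id\nu)$, which is uniformly integrable in time. By the Arzel\`a--Ascoli theorem, each coordinate converges uniformly along a subsequence. Since
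\begin{equation}\label{tails}
\sup_t\|Q_nu^i\|_{V'}^2+\int_0^T\|Q_nu^i\|^2dt\le C/\lambda_{n+1},
\end{equation}
we get the convergence in (ii). We may assume that $u^i(s)\to u(s)$ in $H$ for almost every $s$.

The term $B_k(u^i)$ converges by \eqref{B1}. The functions $\la G(u^i(t),z),e_k\ra$, and the functions $\la z,u^i(t)\ra$ for $z\in\X_0$, are uniformly bounded and converge $\nu_T$-almost everywhere. By Egorov's theorem and uniform integrability, their integrals against $g^i$ converge. Hence $u$ solves \eqref{skel}, and the last integral in \eqref{energy} converges. Part (iii) follows from the weak lower semicontinuity of $\|u(t)\|^2+2\int_s^t\|u\|_V^2$.
\end{proof}

\begin{prp}\label{exist}
For every $\eps>0$ and $x\in H$ there is a Leray martingale solution starting at $x$. If $f=0$ and $\X_0=\emptyset$, there is a stationary distribution.
\end{prp}

\begin{proof}
We use the Galerkin scheme of \cite{FG}. Project \eqref{spde} onto $P_nH$ and discard the marks $(j,k,\pm)$ with $k>n$. By \eqref{B3} and It\^o's formula, the projected version of $E^\eps$ is constant. So the solutions $X^n$ are global, and $\sup_t\|X^n\|^2+\int\|X^n\|_V^2dt$ is bounded in probability.

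The measure $N$ has finitely many atoms in $[0,T]$. Between them, $X^n_k-\sqrt\eps\sigma_kW_k$ is Lipschitz, with a constant that is bounded in probability. Together with \eqref{tails}, this makes $(X^n,W,N)$ tight. By Skorokhod's theorem we may assume almost sure convergence along a subsequence. Future increments of the noise remain independent of the past in the limit.

The drift converges by \eqref{B1}. The jump terms converge because $\Gamma^\eps(\cdot,z)$ is weakly continuous. The It\^o integrals in $E^\eps$ converge in probability because $X^n\to X$ in $L^2([0,T],H)$; see \cite[Lemma 2.1]{DGT}. Lower semicontinuity gives the energy inequality as in Lemma \ref{compact}, first at times $t$ that are not atoms, and then at all $t$ by weak right continuity.

If $f=0$ and $\X_0=\emptyset$, the Krylov--Bogoliubov argument gives invariant laws of the projected equations with $\E\|X^n\|_V^2\le C\eps$. These laws are tight in $H$. Start $X^n$ from them and repeat the argument on $[0,\infty)$.
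\end{proof}

\begin{lem}\label{errors}
Let $\eps_i\to0$, and let $X^i$ be Leray martingale solutions with parameter $\eps_i$. Let $\QQ_i\ll\PP_i$ have controls $(h^i,g^i)$ with $\sup_i\E_{\QQ_i}\cL(h^i,g^i)<\infty$. Suppose that $\|X^i(0)\|$ is bounded in $\QQ_i$-probability. Then $\sup_t\|X^i(t)\|$ is bounded in $\QQ_i$-probability. Moreover, $(X^i,h^i,g^i)$ satisfies the equation and the energy inequality of Lemma \ref{compact}, with errors that tend to zero uniformly in time, in $\QQ_i$-probability.
\end{lem}

\begin{proof}
Drop the index $i$. Put $Y=\sup_t\|X(t)\|$ and $\mu(t)=2\sqrt\eps\int_0^t\la X,\sigma\,d\widetilde W\ra$. The energy inequality gives
\[
Y^2\le\|X(0)\|^2+\Xi\,(1+Y)+\sup_t|\mu|,\qquad\Xi=C\big(1+\|h\|_{L^2}+\eps N([0,T]\times\X)\big),
\]
and $\E_\QQ\Xi$ is bounded by \eqref{young}. The bracket of $\mu$ is at most $C\eps Y^2$, so
\[
\QQ\big(\sup_t|\mu|>R^2/2,\ Y\le2R\big)\le C\eps R^{-2}.
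\]
Let $R\ge R_0\ge1$. On the event $\{\|X(0)\|\le R_0/2,\ \Xi\le R_0/12\}$, the inequalities $R<Y\le2R$ force $\sup_t|\mu|>R^2/2$. Summing over $R=2^lR_0$, $l\ge0$, shows that $Y$ is bounded in probability.

Each error $\xi_k$, $k\ge0$, is the sum of a local martingale and a remainder. The martingale consists of integrals against $\sqrt\eps\,d\widetilde W$ and $\eps N-g\nu_T$. By \eqref{Gk}, its predictable bracket is at most $C_k\eps(1+Y^2)(1+\int g\,d\nu_T)$. The remainder consists of the It\^o terms of $E^\eps$ when $k=0$, and comes from $\Gamma^\eps-\eps G$ when $k\ge1$. It is at most $C_k\eps(1+Y)\Xi$. Lenglart's inequality finishes the proof.
\end{proof}

Whenever we use this lemma, we realize all the $\QQ_i$ on their product space and pass to a subsequence along which all the errors tend to zero almost surely. Lemma \ref{compact} can then be applied at each sample point.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
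Lemma \ref{compact} with zero errors shows that $I_x$ has compact sublevel sets, and that the infimum defining it is attained when finite.

Let $\mathcal C$ be closed, and suppose that $\PP(X^{\eps_i}\in\mathcal C)\ge e^{-c/\eps_i}$ along a sequence $\eps_i\to0$. Put $\QQ_i=\PP(\,\cdot\mid X^{\eps_i}\in\mathcal C)$. Lemma \ref{girsanov}(a) gives $\E_{\QQ_i}\cL(h^i,g^i)\le c$. By Fatou's lemma, there is a sample point at which the errors tend to zero, $X^{\eps_i}\in\mathcal C$ for all $i$, and $\liminf\cL(h^i,g^i)\le c$. Lemma \ref{compact} yields $u\in\mathcal C$ with $I_x(u)\le c$.
\end{proof}

We turn to the lower bound, starting with two elementary facts.

\begin{lem}\label{compare}
Let $\lambda\ge0$, and let $D$ be integrable with $D(0)=0$. If $K(t)=D(t)+\lambda\int_0^tD\,ds$ is essentially decreasing, then $D\le0$.
\end{lem}

\begin{proof}
We have $D(t)=K(t)-\lambda\int_0^te^{-\lambda(t-s)}K(s)\,ds\le e^{-\lambda t}K(t)\le0$.
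\end{proof}

To \emph{rotate the pair $(j,k)$ at speed $\omega$} means to take $g(j,k,\pm)=1+\omega^\pm/(\theta_j\nu_{jk})$, where $\omega^\pm$ are the positive and negative parts of $\omega$. Then $\omega_{jk}=\omega$. Put $\Psi(y)=y\log(1+y)$. Since $\ell(1+y)\le\Psi(y)$ for $y\ge0$, the cost per unit time is at most
\begin{equation}\label{rot}
\nu_{jk}\Psi\Big(\frac{|\omega|}{\theta_j\nu_{jk}}\Big)=\frac{|\omega|}{\theta_j}\log\Big(1+\frac{|\omega|}{\theta_j\nu_{jk}}\Big).
\end{equation}
In particular, turning the pair $(k,k+1)$ through an angle at most $\pi$, in a time no shorter than a fixed negative power of $k+1$, costs at most $C\theta_k^{-1}\log(k+1)$.

A \emph{feedback} is a measurable map $(t,v)\mapsto(\tilde h(t,v),\tilde g(t,v,\cdot))$ on $[0,T]\times H$ with two properties. First, only finitely many coordinates of $\tilde h$, and the values of $\tilde g$ at finitely many marks in $\K$, depend on $v$, and they do so continuously. Second, the cost per unit time is bounded by an integrable function of $t$ alone. A \emph{closed-loop path} is a Leray--Hopf path $v$ for the control obtained by evaluating the feedback at $(t,v(t))$.

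\begin{prp}\label{feedback}
Let $u$ be a Leray--Hopf path for $(h,g)$ with $u(0)=x$. There are feedbacks indexed by $n$ such that every closed-loop path $v$ with $v(0)=x$ satisfies
\[
\sup_t\|v-u\|_{V'}+\|v-u\|_{L^2([0,T],H)}=o(1),\qquad\cL(\tilde h,\tilde g)\le\cL(h,g)+o(1)
\]
as $n\to\infty$, uniformly in $v$.
\end{prp}

\begin{proof}
Constants may depend on $u,h,g$, but not on $n$ or $v$, and $n$ is large. Write $F=F^g$, and let $F^1$ be the constant force of the control $g=1$. Put
\begin{gather*}
M=n+1,\qquad\eta=n^{-a},\qquad L=\lceil n^b\rceil,\qquad\Lambda=L^{\beta+1}n^{2a+1},\\
t_k=k^{-(a+\beta+2)},\qquad\tau=n^{-(a+\beta)},\qquad t_*=t_M+\tau,\\
C_0=\|x\|+2\|\sigma\|\sqrt T\,(\|h\|_{L^2}+1)+2\|F\|_{L^1}+2T\|F^1\|.
\end{gather*}
Mode $M$ will be the reservoir, and the modes $M<k\le L$ will be damped.

\medskip
\textbf{Step 1. The feedback.} In the formulas of this step, $v$ stands for its radial projection onto the ball of radius $C_0$. Unless stated otherwise, $\tilde h_k=0$ and $\tilde g=1$.

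\emph{Stage 1: collecting the initial energy, $0\le t<t_M$.} Freeze the first $n$ modes by taking
\begin{equation}\label{freeze}
\sigma_k\tilde h_k=\lambda_kv_k+B_k(v)-F^1_k,\qquad k\le n .
\end{equation}
Choose $L_0>M$ with $\|Q_{L_0}x\|\le\eta/2$. Put $\rho_{L_0}=x_{L_0}$, and $\rho_k=(x_k^2+\rho_{k+1}^2)^{1/2}$ for $M\le k<L_0$. During $[t_{k+1},t_k)$, rotate the pair $(k,k+1)$ at constant speed through an angle in $[-\pi,\pi]$ that takes $(x_k,\rho_{k+1})$ to $(\rho_k,0)$.

\emph{Stage 2: adding a margin, $t_M\le t<t_*$.} Keep \eqref{freeze}, and put
\[
\sigma_M\tilde h_M=\lambda_Mv_M+B_M(v)-F^1_M+3\eta/\tau .
\]

\emph{Stage 3: tracking, $t\ge t_*$.} In this stage we restart the clock at $t_*$. Thus time runs over $[0,T-t_*]$, and $u,h,g,F,\omega_{jk}$ are evaluated at the new time. Put
\[
r=\|Q_nu\|,\qquad c_k=\sum_{l>n}\omega_{kl}u_l\quad(k\le n),\qquad\bar R=\max(v_M,r,\eta).
\]
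Take $\tilde g=g$ on $\X_0$ and on the marks $(j,k,\pm)$ with $k\le n$. Take
\[
\tilde h_k=h_k\quad(k\le n),\qquad\sigma_M\tilde h_M=\|Q_n\sigma h\|+4\lambda_M\eta .
\]
Rotate the pairs $(k,M)$ for $k\le n$, and the pairs $(M,k)$ for $M<k\le L$, at the speeds
\begin{equation}\label{speeds}
\tilde\omega_{kM}=\frac{c_k+B_k(u)-B_k(v)}{\bar R},\qquad\tilde\omega_{Mk}=\frac{B_k(v)-\Lambda v_k}{\bar R}.
\end{equation}

For every state $v$,
\begin{equation}\label{speedbound}
|\tilde\omega_{kM}|\le\theta_kS_k+\zeta_k,\qquad|\tilde\omega_{Mk}|\le\eta^{-1}(Ck^\beta+\Lambda|v_k|),
\end{equation}
where
\[
S_k=\sum_{l>n,\,\pm}\nu_{kl}\,g(t,k,l,\pm),\qquad\zeta_k=\frac{|B_k(u)-B_k(v)|}{\bar R}\le Cn^{\beta+a}.
\]
The function $\Psi(S_k)$ is integrable in time by \eqref{Sbound} below. So we have defined a feedback.

\medskip
\textbf{Step 2. The Brownian cost and the a priori bound.} The Brownian cost of Stages 1 and 2 is at most
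\[
Ct_*n^{2\alpha+2\beta+1}+Cn^{2\alpha}\eta^2/\tau\le C/n .
\]
In Stage 3 we have $|\tilde h_M|\le C\|Q_nh\|+Cn^{\gamma+\alpha-a}$, which tends to zero in $L^2$. Hence
\begin{equation}\label{hcost}
\|\tilde h\|_{L^2}^2\le\|h\|_{L^2}^2+o(1).
\end{equation}
Fix from now on a closed-loop path $v$ with $v(0)=x$. By \eqref{hcost} and \eqref{apriori}, both $u$ and $v$ are bounded by $C_0$ in $H$, and by $C$ in $L^2([0,T],V)$. In particular the radial projection has no effect.

\medskip
\textbf{Step 3. The state after Stage 2.} We have $P_nv=P_nx$ throughout the first two stages. In Stage 1, apart from the rotations, the drift of a mode $k\ge M$ is bounded by $Ck^\beta$. Put $d_k=|v_k(t_k)-\rho_k|$. Mode $k$ is not rotated before time $t_{k+1}$, and rotations are isometries. Therefore
\[
d_{L_0}\le Ct_{L_0}L_0^\beta,\qquad d_k\le d_{k+1}+Ct_kk^\beta\quad(M\le k<L_0).
\]
Summing gives $d_M\le C\eta/n\le\eta/2$. Also $\rho_M\ge\|Q_nx\|-\eta/2$, and Stage 2 raises $v_M$ by exactly $3\eta$. Thus
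\begin{equation}\label{ready}
P_nv(t_*)=P_nx,\qquad v_M(t_*)\ge\|Q_nx\|+2\eta .
\end{equation}
By \eqref{rot}, the rotations of Stage 1 cost at most $C\sum_{k\ge M}\theta_k^{-1}\log k=o(1)$.

\medskip
\textbf{Step 4. A bound on the energy of the high modes of $u$.} The flux of energy out of the first $n$ modes of $u$ is
\[
\Pi=\sum_{k\le n}\big(c_k+B_k(u)\big)u_k .
\]
Indeed, rotations among these modes do no work, so \eqref{skel} gives
\[
\tfrac12\tfrac d{dt}\|P_nu\|^2=-\|P_nu\|_V^2+\la\sigma h+F,P_nu\ra-\Pi .
\]
Subtracting this identity from \eqref{energy}, we find that
\[
r(t)^2+2\int_0^t\big(\|Q_nu\|_V^2-\la\sigma h+F,Q_nu\ra-\Pi\big)ds
\]
is essentially decreasing. Let $y$ be the absolutely continuous solution of
\begin{equation}\label{y}
y'=-2\lambda_My+2\big(\|Q_n\sigma h\|+\|Q_nF\|\big)r+2\Pi,\qquad y(0)=\|Q_nx\|^2 .
\end{equation}
Since $\|Q_nu\|_V^2\ge\lambda_Mr^2$, Lemma \ref{compare} applies to $D=r^2-y$ with $\lambda=2\lambda_M$. Hence
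\begin{equation}\label{ry}
r(t)^2\le y(t)\qquad\text{for all }t .
\end{equation}

\medskip
\textbf{Step 5. The reservoir never empties.} We use the clock of Stage 3. Put
\[
R=v_M,\qquad Z=R^2-y,\qquad w=(P_L-P_M)v .
\]
By \eqref{ready}, $R(0)>0$ and $Z(0)\ge4\eta^2$. Let $[0,T']$ be the largest subinterval of $[0,T-t_*]$ on which $R\ge0$ and $Z\ge\eta^2$. On it, \eqref{ry} gives $R\ge\max(r,\eta)$, so $\bar R=R$. All the identities and integrals in this step refer to $[0,T']$.

Insert \eqref{speeds} into the equation for $v$. For $k\le n$ we get
\[
v_k'=-\lambda_kv_k-B_k(u)-c_k+F_k+\sigma_kh_k+\sum_{j<k}\omega_{jk}v_j-\sum_{k<l\le n}\omega_{kl}v_l .
\]
This is a linear system with integrable coefficients. The function $P_nu$ solves it with the same initial value. Therefore
\begin{equation}\label{pinned}
P_nv=P_nu .
\end{equation}
For $M<k\le L$ we get $v_k'=-(\lambda_k+\Lambda)v_k+F_k$. Together with the bound on $v$ in $L^2V$, this gives
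\begin{equation}\label{small}
\int\|w\|\,dt\le\frac C\Lambda,\qquad\int\|Q_Lv\|^2dt\le\frac C{L^\gamma},\qquad\int\|Q_Mv\|^2dt\le C\eta^2 .
\end{equation}
The reservoir satisfies
\[
R'=-\lambda_MR-B_M(v)+F_M+\sigma_M\tilde h_M+\sum_{k\le n}\tilde\omega_{kM}v_k-\sum_{M<k\le L}\tilde\omega_{Mk}v_k .
\]
Multiplying by $R$ and using \eqref{speeds} and \eqref{pinned}, we obtain
\[
RR'=-\lambda_MR^2+\big(F_M+\|Q_n\sigma h\|+4\lambda_M\eta\big)R+\Pi-\sum_{k\le L}B_k(v)v_k+\Lambda\|w\|^2 .
\]
The flux $\Pi$ is the same here as in \eqref{y}, so it cancels in $Z'$. Since $C_0\ge R\ge\max(r,\eta)$,
\begin{equation}\label{Z}
Z'\ge-2\lambda_M(Z-4\eta^2)-\mathcal R,\qquad\mathcal R=4C_0\|Q_nF\|+2\Big|\sum_{k\le L}B_k(v)v_k\Big| .
\end{equation}
Condition \ref{noise}(2) gives $\int\|Q_nF\|dt\le Cn^{-\gamma m}=C\eta^2/n$. By \eqref{B3} applied to $P_Mv$, and by \eqref{B1},
\begin{align*}
\Big|\sum_{k\le L}B_k(v)v_k\Big|
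&\le\sum_{k\le M}|B_k(v)-B_k(P_Mv)|\,|v_k|+\sum_{M<k\le L}|B_k(v)|\,|v_k|\\
&\le Cn^{\beta+1}\|Q_Lv\|+CL^{\beta+1}\|w\| .
\end{align*}
By \eqref{small} and the choice of $L$ and $\Lambda$, the integral of the last line is at most
\[
Cn^{\beta+1}L^{-\gamma/2}+CL^{\beta+1}/\Lambda\le C\eta^2/n .
\]
Hence $\int\mathcal R\,dt\le\eta^2$ for large $n$, and \eqref{Z} gives $Z\ge3\eta^2$ on $[0,T']$. Since $R$ and $Z$ are continuous, $T'=T-t_*$.

\medskip
\textbf{Step 6. The cost of the rotations in Stage 3.} The marks on which $\tilde g=g$ cost no more than they did for $u$. It remains to treat the speeds \eqref{speeds}. We use \eqref{rot}, \eqref{speedbound} and the inequality $\Psi(y_1+y_2)\le2\Psi(y_1)+2\Psi(y_2)$.

\emph{The terms $S_k$.} Let $\K_n$ be the set of marks $(j,l,\pm)$ with $l>n$, and put $S(t)=\int_{\K_n}g\,d\nu$. Then $\sum_{k\le n}S_k\le S$, and $\nu_{kM}\ge\kappa M^{-q}$. Hence
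\[
\sum_{k\le n}\nu_{kM}\Psi(S_k/\nu_{kM})\le S\log(1+S)+CS\log M .
\]
Apply \eqref{young} with $x=\log(1+S)$ and with $x=\log l$, and integrate over $\K_n$. This gives
\begin{equation}\label{Sbound}
S\log(1+S)\le\int_{\K_n}\ell(g)\,d\nu+\nu(\K_n)S,\qquad S\log M\le\int_{\K_n}\big(\ell(g)+l\big)\,d\nu .
\end{equation}
After integration in time, the right sides are controlled by tails of convergent integrals, by Condition \ref{noise}(3). So they tend to zero.

\emph{The terms $\zeta_k$.} By \eqref{pinned}, $u-v\in Q_nH$, and
\[
\|u-v\|\le r+R+\|Q_Mv\|\le2R+\|Q_Mv\| .
\]
Thus \eqref{B2} gives
\[
\zeta_k\le Ck^\beta\lambda_M^{-\delta}\big(1+\|u\|_V+\|v\|_V\big)\big(2+\|Q_Mv\|/\eta\big).
\]
By \eqref{small} and the Cauchy--Schwarz inequality, $\int\zeta_k\,dt\le Ck^\beta n^{-\gamma\delta}$. The logarithm in \eqref{rot} is $O(\log n)$, since $\zeta_k$ and $1/\nu_{kM}$ are bounded by powers of $n$. These terms therefore cost at most
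\[
Cn^{-\gamma\delta}\log n\sum_kk^{\beta-p}=o(1).
\]

\emph{The pairs $(M,k)$.} By \eqref{speedbound} and \eqref{small}, $\sum_{M<k\le L}\int|\tilde\omega_{Mk}|\,dt\le CL^{\beta+1}/\eta$. The logarithm in \eqref{rot} is again $O(\log n)$. The cost is at most $Cn^{a+(\beta+1)b-p}\log n$, which is $o(1)$ by Condition \ref{noise}(4).

Together with \eqref{hcost} and Step 3, this proves the bound on the cost.

\medskip
\textbf{Step 7. Conclusion.} In the original clock, $P_nv(t)=P_nu((t-t_*)^+)$ for all $t\in[0,T]$. Both $Q_nu$ and $Q_nv$ satisfy \eqref{tails}. Finally $t_*\to0$, and $u((\cdot-t_*)^+)\to u$ uniformly in $V'$ and in $L^2([0,T],H)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
For use in Section 4, we assume only that $X^\eps(0)\to x$ in $H$ in probability. Let $\mathcal O$ be open, let $u\in\mathcal O$, and let $c>I_x(u)$. By Proposition \ref{feedback}, there is a feedback all of whose closed-loop paths from $x$ lie in $\mathcal O$ and have cost at most $c$.

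Take any sequence $\eps_i\to0$. Evaluating the feedback at $(t,X^{\eps_i}(t-))$ gives a predictable control $(h^i,g^i)$, whose cost is bounded by a constant. Let $\QQ_i$ be given by Lemma \ref{girsanov}(b). Pass to a subsequence along which, almost surely, the errors of Lemma \ref{errors} tend to zero and $X^{\eps_i}(0)\to x$.

Fix such a sample point. By Lemma \ref{compact}, every subsequence has a further one along which $X^{\eps_i}$ converges in $\cE$ to a Leray--Hopf path $v$ from $x$, and $X^{\eps_i}(t-)\to v(t)$ in $H$ for almost every $t$. By the two properties of a feedback and dominated convergence, $v$ is a closed-loop path and $\cL(h^i,g^i)$ converges to its cost. Hence $X^{\eps_i}\in\mathcal O$ for all large $i$, and $\limsup\cL(h^i,g^i)\le c$. It follows that
\[
\QQ_i(X^{\eps_i}\in\mathcal O)\to1,\qquad\limsup_i\eps_i\Ent(\QQ_i|\PP_i)\le c .
\]
The entropy inequality
\[
\QQ_i(X^{\eps_i}\in\mathcal O)\,\log\frac1{\PP_i(X^{\eps_i}\in\mathcal O)}\le\Ent(\QQ_i|\PP_i)+\log2
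\]
gives $\liminf\eps_i\log\PP_i(X^{\eps_i}\in\mathcal O)\ge-c$ along the subsequence. Since the original sequence was arbitrary, the lower bound follows.
\end{proof}

\begin{cor}
Assume Conditions \ref{drift} and \ref{noise}.

(a) If $u$ is any Leray--Hopf solution of $u'+Au+B(u)=F^1$ from $x$ with the strong energy inequality, then $\eps\log\PP(X^\eps\in\mathcal O)\to0$ for every neighbourhood $\mathcal O$ of $u$. No other path has this property.

(b) Let $I^\vartheta_x$ be the rate function obtained by multiplying all $\nu_{jk}$ by $\vartheta\in(0,1]$, and let $I^0_x$ be the action of the additive noise alone. Then $I^\vartheta_x\to I^0_x$ as $\vartheta\to0$, pointwise and in the sense of $\Gamma$-convergence.
\end{cor}

\begin{proof}
(a) The infimum defining $I_x$ is attained, and $\cL$ vanishes only at $(0,1)$.

(b) Taking $g=1$ on $\K$ shows that $I^\vartheta_x\le I^0_x$. Conversely, consider controls of cost at most $c$. For every $y>0$, \eqref{young} gives
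\[
\vartheta\int_0^T\!\!\int_\K g\,d\nu\,dt\le\frac{c+\vartheta T\nu(\K)e^y}y .
\]
So the left side tends to zero with $\vartheta$. By \eqref{Gk}, the rotation terms are then errors in the sense of Lemma \ref{compact} for the equation without rotations. That lemma gives $\liminf I^\vartheta_x(u^\vartheta)\ge I^0_x(u)$ whenever $u^\vartheta\to u$.
\end{proof}

\section{Stationary Distributions}

In this section $f=0$ and $\X_0=\emptyset$. For $x\in H$, define the quasi-potential
\[
U(x)=\inf\{I_0(u):T>0,\ u(T)=x\},
\]
where $I_0$ is the rate function of Theorem \ref{main} on $[0,T]$ with initial value $0$. Put $U=\infty$ on $V'\setminus H$.

\begin{thm}\label{stat}
Assume Conditions \ref{drift} and \ref{noise}. Then $U$ is a rate function on $V'$ that is finite exactly on $H$. Every family $\{\pi^\eps\}$ of stationary distributions satisfies the LDP on $V'$ with rate function $U$.
\end{thm}

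We follow the usual scheme for a globally attracting equilibrium, as in \cite{BC,Mar}. It requires two lemmas.

\begin{lem}\label{reach}
$U$ is finite on $H$, and $\chi(\rho):=\sup_{\|x\|\le\rho}U(x)\to0$ as $\rho\to0$.
\end{lem}

\begin{proof}
Let $\|x\|\le\rho$. Fix an integer $K\ge2$ and $\tau>0$, and put $s_k=k^{-(2\alpha+2\beta+3)}$. For $n>K$, we steer the projection of \eqref{skel} onto $P_nH$, starting from $0$.

First, during a time $\tau$, use $h_1,\dots,h_K$ to move the first $K$ modes linearly to
\[
(x_1,\dots,x_{K-1},\|Q_{K-1}x\|).
\]
Next, for $k=K,\dots,n-1$ in turn, do the following for a time $s_k$. Use $h$ to cancel the drift $-\lambda_ju_j-B_j(u)$ of the modes $j\le k+1$. At the same time, rotate the pair $(k,k+1)$ at constant speed, through an angle at most $\pi$, so that it ends with $u_k=x_k$ and $u_{k+1}\ge0$. This is possible if $u_k\ge\|Q_{k-1}x\|$ at the start. In that case $u_{k+1}\ge\|Q_kx\|$ at the end, so the construction continues. Finally, freeze all $n$ modes for the time $\sum_{k\ge n}s_k$. The total time $T=\tau+\sum_{k\ge K}s_k$ does not depend on $n$.

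As long as $\|u\|\le2\rho+1$, we have $\int\|\sigma h\|dt\le\rho+C(\tau K^{\beta+1}+K^{-1})$, where $C$ can be taken the same for all $\rho\le1$. If $K$ is large and then $\tau$ is small, \eqref{apriori} and continuity show that $\|u\|<2\rho+1$ throughout. By \eqref{rot}, the total cost is at most
\[
C_K\Big(\frac{\rho^2}\tau+\tau\Big)+\frac CK+C\sum_{k\ge K}\frac{\log k}{\theta_k}.
\]
The projected paths satisfy the energy equality by \eqref{B3}, and $P_{n-1}u(T)=P_{n-1}x$. Letting $n\to\infty$ in Lemma \ref{compact}, we obtain a Leray--Hopf path from $0$ to $x$ with the same bound on its cost. Thus $U(x)<\infty$. For the second claim, take $\tau=\rho$, let $\rho\to0$, and then let $K\to\infty$.
\end{proof}

\begin{lem}\label{moment}
There are $c_0,C>0$, independent of $\eps$, such that $\int e^{c_0\|x\|^2/\eps}\,\pi^\eps(dx)\le C$.
\end{lem}

\begin{proof}
Let $X$ be a solution whose marginals are $\pi^\eps$, and let $y$ solve
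\[
dy=\Big(-2\lambda_1y+\eps\sum_k\sigma_k^2\Big)dt+2\sqrt\eps\,\la X,\sigma\,dW\ra,\qquad y(0)=\|X(0)\|^2 .
\]
Lemma \ref{compare} gives $\|X\|^2\le y$. Take $c_0=\lambda_1/(2\|\sigma\|^2)$ and $\Theta=e^{c_0y/\eps}$. By It\^o's formula, the drift of $\Theta$ is at most
\[
\Theta\Big(c_0\sum_k\sigma_k^2-\lambda_1c_0y/\eps\Big)\le C-\Theta .
\]
Hence $\E[\Theta(t)\mid\mathcal F_0]\le e^{-t}\Theta(0)+C$. By stationarity and Jensen's inequality, for every $l>0$,
\[
\int\big(l\wedge e^{c_0\|x\|^2/\eps}\big)\,\pi^\eps(dx)\le\E\big[l\wedge(e^{-t}\Theta(0)+C)\big].
\]
Let $t\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
Let $u$ be a limit as in Lemma \ref{compact} on $[0,T]$, with $\limsup\|u^i(0)\|^2\le R$ and $\cL(h,g)\le c$. Since $2\la\sigma h,u\ra\le\|u\|_V^2+C\|h\|^2$, part (iii) of that lemma gives
\begin{equation}\label{long}
\|u(t)\|^2+\int_0^t\|u\|_V^2\,ds\le R+Cc ,
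\end{equation}
with $C$ independent of $T$. So there is a time $s$ from which the energy inequality holds and at which $\|u(s)\|^2\le C(R+c)/T$. A concatenation of Leray--Hopf paths is again one. Reaching $u(s)$ by Lemma \ref{reach} and then following $u$, we get
\begin{equation}\label{Ubound}
U(u(T))\le c+\chi\Big(\sqrt{C(R+c)/T}\Big).
\end{equation}

\emph{Sublevel sets.} By \eqref{long} with $R=0$, the set $\{U\le c\}$ is bounded in $H$. It is therefore relatively compact in $V'$. Suppose that $U(x_i)\le c$ and $x_i\to x$ in $V'$. Choose paths from $0$ to $x_i$ of cost at most $c+1/i$, extended by zero to negative times. Restrict each of them to its last $T$ units of time. For almost every $T$, all the restrictions are Leray--Hopf paths, and their initial energies are at most $C(c+1)$. Apply Lemma \ref{compact} and \eqref{Ubound}, and let $T\to\infty$. This gives $U(x)\le c$.

\emph{Upper bound.} Let $\mathcal C\subset V'$ be closed, and suppose that $\limsup\eps\log\pi^\eps(\mathcal C)>-c$. Put $R=(c+1)/c_0$. By Lemma \ref{moment}, for each $T$ there is a sequence $\eps_i\to0$ such that
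\[
\PP\big(X^{\eps_i}(T)\in\mathcal C,\ \|X^{\eps_i}(0)\|^2\le R\big)\ge e^{-c/\eps_i}.
\]
Condition on these events and argue as for the upper bound in Theorem \ref{main}. We obtain a limit $u$ as above with $u(T)\in\mathcal C$. Letting $T\to\infty$ in \eqref{Ubound} gives $\inf_{\mathcal C}U\le c$.

\emph{Lower bound.} By Lemma \ref{moment}, $X^\eps(0)\to0$ in $H$ in probability. If $\mathcal O\subset V'$ is open, then $\{u:u(T)\in\mathcal O\}$ is open in $\cE$. Apply the lower bound of Section 3 to this set, and optimize over $T$.
\end{proof}

\section{Bounded Angles}

Bounded angles include the case of purely additive noise, $\theta_j=0$. They also include the case in which the exponential integrability assumption of \cite{YZZ} holds because the jumps are uniformly Lipschitz. The next result shows that Theorem \ref{main} can then fail, even for a linear drift.

\begin{prp}\label{counter}
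There are $A$ and $B$ satisfying Condition \ref{drift}, and $T>0$ and $x\in H$, with the following property. Let $f=0$ and $\X_0=\emptyset$, assume Condition \ref{noise}(1) and (3), and let $(\theta_j)$ be bounded. Then some family of Leray martingale solutions from $x$ satisfies no LDP on $\cE$.
\end{prp}

\begin{proof}
Take $H=L^2(0,1)$, $e_k(y)=\sqrt2\sin(k\pi y)$, $\lambda_k=k^{1/4}$ and $B_k(u)=-\la u,e_k'\ra$. Then \eqref{B1} and \eqref{B3} are clear. For $\varphi\in H^1(0,1)$, integration by parts gives $|\varphi_j|\le C\|\varphi\|_{H^1}/j$. Hence, for every $K$,
\begin{equation}\label{relative}
\|A\varphi\|^2\le\lambda_K^2\|\varphi\|^2+CK^{-1/2}\|\varphi\|_{H^1}^2 .
\end{equation}
Taking $\varphi=e_k'$ gives \eqref{B2} with $\beta=2$ and $\delta=1$.

Let $D_\pm$ be the operator $d/dy$ on $\{\varphi\in H^1:\varphi(0)=\pm\varphi(1)\}$. Both operators are skew-adjoint. Their domains contain every $e_k$, and $\la D_\pm\varphi,e_k\ra=B_k(\varphi)$. By \eqref{relative}, $A$ has relative bound zero with respect to $D_\pm$. So $-(A+D_\pm)$ generates a contraction semigroup $S_\pm$, with the same domain as $D_\pm$ \cite[Section 3.3]{Pazy}. The two domains differ. Hence $S_+(T)x\ne S_-(T)x$ for some $T$ and $x$.

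Construct, one jump at a time, the mild solutions
\[
X^\pm(t)=S_\pm(t)x+\sqrt\eps\int_0^tS_\pm(t-s)\sigma\,dW+\int_0^t\!\!\int_\K S_\pm(t-s)\Gamma^\eps(X^\pm(s-),z)\,N(ds,dz).
\]
Between jumps they satisfy the energy equality. This follows from It\^o's formula when the initial value and the noise have finitely many modes, and then in general by linearity and approximation. So $X^+$ and $X^-$ are both Leray martingale solutions.

Suppose that $\eps_i\to0$ and $\eps_i\Ent(\QQ_i|\PP)\to0$. By Lemma \ref{girsanov}(a),
\[
\|h^i\|_{L^2}+\int|g^i-1|\,d\nu_T\to0\quad\text{in $\QQ_i$-probability}.
\]
By Lemma \ref{errors}, $\sup_t\|X^\pm\|$ is bounded in $\QQ_i$-probability. We have $\int G(u,z)\nu(dz)=0$. Since the angles are bounded, we also have $\|G(u,z)\|\le C\|u\|$ and $\|\Gamma^\eps(u,z)-\eps G(u,z)\|\le C\eps^2\|u\|$. Thus the drift terms, the martingale terms and the remainder in the mild formula all tend to zero. Consequently $X^\pm(T)\to S_\pm(T)x$ in $\QQ_i$-probability.

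Let $\mathcal B$ be a closed ball in $V'$ centred at $S_-(T)x$ that does not contain $S_+(T)x$. Taking $\QQ_i=\PP$ shows that $X^-(T)\to S_-(T)x$ in probability. Taking for $\QQ_i$ the measure conditioned on $\{X^+(T)\in\mathcal B\}$ shows, by contradiction, that
\begin{equation}\label{expsmall}
\limsup_{\eps\to0}\eps\log\PP(X^+(T)\in\mathcal B)<0 .
\end{equation}
Now let $X^\eps=X^+$ for rational $\eps$ and $X^\eps=X^-$ for irrational $\eps$, and suppose that this family satisfies an LDP. By the upper bound along irrational $\eps$, the rate function has infimum zero over the paths that end in the concentric closed ball of half the radius. The lower bound for the paths that end in the interior of $\mathcal B$ then contradicts \eqref{expsmall}.
\end{proof}

Under Condition \ref{noise}(4), by contrast, Theorem \ref{main} says that the two boundary conditions in this example lead to the same LDP. Any full LDP for the three-dimensional Navier--Stokes equations with purely additive noise must therefore use more about the convection term than Condition \ref{drift}.

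\end{document}
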